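\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\EP}{\mathbb{P}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\LT}{\mathcal{L}_{\Theta}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Proj}{\mathbf{P}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\be}{\boldsymbol{\epsilon}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bias}{\boldsymbol{b}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\bW}{\boldsymbol{W}}

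\begin{document}

\title{An Elementary Proof of the Oracle Inequality for $\Theta$-estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $\Theta$-estimator is a fixed point of an iterative thresholding algorithm. She proved that under a comparison regularity condition every such fixed point obeys an oracle inequality, whatever the thresholding rule. We give a short proof from first principles. The noise term, originally handled by metric entropy and chaining, is reduced to a finite maximum and bounded by one Gaussian integral. The constants are explicit and the hypotheses are slightly weaker. The same argument gives the companion sparsity bound and the geometric decay of the statistical error along the iterates.
\end{abstract}

\section{Introduction}

Sparse regression estimators are often computed by alternating a gradient step with a thresholding rule $\Theta$:
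\begin{equation}\label{tisp}
\bb^{(t+1)}=\Theta\big(\bb^{(t)}+\bX^T(\by-\bX\bb^{(t)});\lambda\big).
\end{equation}
This is the TISP algorithm of \citet{She09}, and its fixed points are called \emph{$\Theta$-estimators}. They need not minimize a penalized criterion, even locally. Nevertheless, the main theorem of \citet[Theorem~2]{She16} gives an oracle inequality for all of them and for every $\Theta$.

The original proof uses six lemmas. Two are imported from \citet{She12} and concern a proximal problem, and a third applies them to a surrogate objective. The other three control the noise. They involve a global minimizer of an auxiliary nonconvex problem, a majorization step, covering numbers, Dudley's entropy integral and a stratification by support size.

The proof given here needs two observations. First, the penalty attached to $\Theta$ becomes convex after a quadratic is added, so the fixed-point equation is a subgradient relation. Second, the process that has to be bounded is convex in each coordinate between $0$ and $\pm\lambda$. Its supremum is therefore a maximum of finitely many penalized squared projections of the noise, and these have explicit exponential moment bounds. No auxiliary minimizer, net or chaining is required, and no result from the works cited is used in the proofs.

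Section~\ref{sec:bg} fixes the setting. Section~\ref{sec:main} states the results and relates them to earlier work. Section~\ref{sec:proofs} contains the proofs. Results of \citet{She16} are numbered as in the arXiv version.

\section{Background and Notation}\label{sec:bg}

\subsection{Thresholding functions}

\begin{definition}
A thresholding function $\Theta(\cdot;\lambda)$ is an odd, nondecreasing, unbounded map from $\mathbb R$ to $\mathbb R$ with $0\le\Theta(t;\lambda)\le t$ for $t\ge0$. It acts on vectors componentwise.
\end{definition}

For $w\ge0$ put $\Theta^{-1}(w;\lambda)=\sup\{s:\Theta(s;\lambda)\le w\}$. This function is finite, nonnegative and nondecreasing, and so is differentiable almost everywhere. The concavity index and the penalty of $\Theta$ are
\[
\LT=1-\operatorname*{ess\,inf}_{w\ge0}\frac{\mathrm d\Theta^{-1}(w;\lambda)}{\mathrm dw},
\qquad
P_\Theta(t;\lambda)=\int_0^{|t|}\big(\Theta^{-1}(w;\lambda)-w\big)\rd w .
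\]
Hard thresholding has the penalty
\[
P_H(t;\lambda)=\begin{cases}\lambda|t|-t^2/2,&|t|\le\lambda,\\ \lambda^2/2,&|t|\ge\lambda.\end{cases}
\]
The penalty of a vector is the sum of the penalties of its components, and $J(\bb)$ is the number of nonzero components of $\bb$. From now on we drop $\lambda$ from $P_\Theta$ and $P_H$.

As in \citet{She16}, $\lambda$ is the threshold of the rule, that is, $\Theta^{-1}(0;\lambda)=\lambda$. Then $\Theta^{-1}(w;\lambda)\ge\max(\lambda,w)$, so $P_\Theta\ge P_H$. Since $P_H$ is concave and nondecreasing in $|t|$ and vanishes at $0$, it is subadditive. Hence
\begin{equation}\label{subadd}
P_H(\bb'-\bb)\le P_\Theta(\bb')+P_\Theta(\bb).
\end{equation}
This inequality is needed only for Corollary~\ref{cor:convex} and Remark~\ref{rem:global}.

\subsection{$\Theta$-estimators}

The model is $\by=\bX\bb^*+\be$, with a fixed design $\bX=[\bx_1,\dots,\bx_p]\in\mathbb R^{n\times p}$. The noise is sub-Gaussian with $\psi_2$-scale at most $\sigma>0$, which means that
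\begin{equation}\label{subg}
\EE\exp\big(\langle\be,\ba\rangle^2/\sigma^2\big)\le2\qquad\text{for every unit vector }\ba\in\mathbb R^n .
\end{equation}
Its components may be dependent. A $\Theta$-estimator is any measurable $\hat\bb$ satisfying
\begin{equation}\label{fixed}
\hat\bb=\Theta\big(\hat\bb+\bX^T(\by-\bX\hat\bb);\lambda\big).
\end{equation}

\citet{She16} scales the design so that $\|\bX\|_2\le1$, takes $\be$ to be centered, and assumes that $\Theta$ is continuous at the point being thresholded. We do not need centering or continuity. Except in Section~\ref{sec:seq}, we assume of the scaling only that
\begin{equation}\label{cols}
\|\bx_j\|_2\le1,\qquad 1\le j\le p,
\end{equation}
which follows from $\|\bX\|_2\le1$.

\section{Main Results}\label{sec:main}

Throughout, $\delta>0$, $\vartheta>0$ and $K\ge0$ are constants, and $\bb\in\mathbb R^p$ is a nonrandom reference vector. All regularity conditions are those of \citet{She16}.

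\subsection{The $P_\Theta$-type oracle inequality}

\noindent\textsc{Assumption $\mathcal R_0(\delta,\vartheta,K,\bb,\lambda)$.} For all $\bb'\in\mathbb R^p$,
\[
\vartheta P_H(\bb'-\bb)+\frac{\LT}{2}\|\bb'-\bb\|_2^2
\le\frac{2-\delta}{2}\|\bX(\bb'-\bb)\|_2^2+P_\Theta(\bb')+KP_\Theta(\bb).
\]

The following is Theorem~2 of \citet{She16}, with the constants made explicit.

\begin{theorem}\label{th:main}
Let $\eta=\min(\vartheta,\delta/2)$ and $\lambda=A\sigma\sqrt{\log(ep)}$ with $A\ge\sqrt{2/(\eta\vartheta)}$. If $\mathcal R_0(\delta,\vartheta,K,\bb,\lambda)$ holds, then every $\Theta$-estimator satisfies
\begin{equation}\label{oracle}
\EE\|\bX\hat\bb-\bX\bb^*\|_2^2
\le\Big(2+\frac{32}{\delta^2}\Big)\|\bX\bb-\bX\bb^*\|_2^2+\frac{16}{\delta}B+\frac{32}{\delta\eta}\sigma^2,
\end{equation}
where $B=(K+1)P_\Theta(\bb)$.
\end{theorem}

If $\LT\le0$, then \eqref{subadd} gives $\mathcal R_0(2,1,1,\bb,\lambda)$ for every design and every $\bb$. This recovers She's Corollary~1.

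\begin{corollary}\label{cor:convex}
If $\LT\le0$ and $A\ge\sqrt2$, then \eqref{oracle} holds for every $\bb$, with $\delta=2$, $\eta=1$ and $B=2P_\Theta(\bb)$. No regularity condition is needed.
\end{corollary}

\subsection{The $P_0$-type oracle inequality}

\noindent\textsc{Assumption $\mathcal R_1(\delta,\vartheta,K,\bb,\lambda)$.} For all $\bb'\in\mathbb R^p$,
\begin{align*}
&\vartheta P_H(\bb'-\bb)+\frac{\LT}{2}\|\bb'-\bb\|_2^2+P_\Theta(\bb)\\
&\qquad\le\frac{2-\delta}{2}\|\bX(\bb'-\bb)\|_2^2+P_\Theta(\bb')+K\lambda^2J(\bb).
\end{align*}

\begin{theorem}\label{th:sparse}
Let $\eta$ and $\lambda$ be as in Theorem~\ref{th:main}. If $\mathcal R_1(\delta,\vartheta,K,\bb,\lambda)$ holds, then every $\Theta$-estimator satisfies \eqref{oracle} with $B=K\lambda^2J(\bb)$.
\end{theorem}

This is She's Theorem~3. It contains She's Corollary~2, which concerns penalties with $P_\Theta(t)\le C\lambda^2$ and assumes $\mathcal R_0$ with its last term replaced by $K\lambda^2J(\bb)/2$. That assumption implies $\mathcal R_1(\delta,\vartheta,C+K/2,\bb,\lambda)$.

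\subsection{Analysis of the iterates}\label{sec:seq}

Now let $\|\bX\|_2\le1$, so that $\bW=\bI-\bX^T\bX$ is positive semidefinite, and write $\|\bu\|_{\bW}^2=\bu^T\bW\bu$. She's conditions $\mathcal S_0$ and $\mathcal S_1$ at a point $\bb'$ both have the form
\begin{equation}\label{regS}
\begin{split}
&\vartheta P_H(\bb'-\bb^*)+\frac{\LT+\delta}{2}\|\bb'-\bb^*\|_2^2+P_\Theta(\bb^*)\\
&\qquad\le\|\bX(\bb'-\bb^*)\|_2^2+P_\Theta(\bb')+B,
\end{split}
\end{equation}
with $B=(K+1)P_\Theta(\bb^*)$ and $B=(K+1)\lambda^2J(\bb^*)$, respectively.

\begin{theorem}\label{th:seq}
Let $\eta=\min(\vartheta,\delta)$ and $\lambda=A\sigma\sqrt{\log(ep)/(\eta\vartheta)}$ with $A\ge2$. With probability at least $1-2(ep)^{-A^2/4}$, the iterates \eqref{tisp} satisfy
\[
\frac{1+\delta}{2}\|\bb^{(t+1)}-\bb^*\|_{\bW}^2\le\frac12\|\bb^{(t)}-\bb^*\|_{\bW}^2+B
\]
simultaneously for all $t$ such that \eqref{regS} holds at $\bb'=\bb^{(t+1)}$. On the same event, if \eqref{regS} holds at $\bb^{(1)},\dots,\bb^{(t)}$, then
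\[
\|\bb^{(t)}-\bb^*\|_{\bW}^2\le(1+\delta)^{-t}\|\bb^{(0)}-\bb^*\|_{\bW}^2+2B/\delta .
\]
\end{theorem}

These are She's Theorem~5 and Corollary~3, apart from an index. Some of the conditions there are written at $\bb^{(t)}$, which we read as a misprint for the point $\bb^{(t+1)}$ used in the proof given there.

\medskip
We close the section with the sources of the ideas. (i) The plan of bounding the noise by the prediction norm plus $P_H$, through a comparison with the $\ell_0$ penalty, is due to \citet{She16}, and Lemma~\ref{lem:noise} below is an explicit form of Lemma~4 of that paper. The null consistency condition of \citet{ZZ12} is a related requirement. \citet{SWJ21} extend the analysis of fixed points to Bregman surrogate algorithms. (ii) Subgradient inequalities are the usual starting point in the study of stationary points; see \citet{LW15} and \citet{EvdG18}. (iii) The coordinatewise equivalence of $P_H$ and the $\ell_0$ penalty for normalized columns appears in \citet[Lemma~1]{ZFL14} and underlies the exact relaxation of \citet{SBA15}. (iv) Linearizing a quadratic form with an independent Gaussian vector is the method of \citet{HKZ12}, and weighted union bounds over models are classical \citep{BM01}. These devices are thus known individually. Our contribution is to combine them into a direct proof of She's theorem, and we know of no shorter one.

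\section{Proofs}\label{sec:proofs}

We use two lemmas, both proved in Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:subgrad}
If $\bu=\Theta(\bv;\lambda)$, then for every $\bb\in\mathbb R^p$,
\[
P_\Theta(\bu)-P_\Theta(\bb)\le\langle\bv-\bu,\bu-\bb\rangle+\frac{\LT}{2}\|\bu-\bb\|_2^2 .
\]
\end{lemma}

\begin{lemma}\label{lem:noise}
Assume \eqref{subg} and \eqref{cols}. Let $0<\eta\le\vartheta$ and $\eta\vartheta\lambda^2=\gamma\sigma^2\log(ep)$ with $\gamma\ge2$. There is a random variable $M\ge0$ such that
\begin{equation}\label{noise}
\langle\be,\bX\bD\rangle\le\frac\eta2\|\bX\bD\|_2^2+\vartheta P_H(\bD)+\frac{M}{2\eta}
\qquad\text{for all }\bD\in\mathbb R^p,
\end{equation}
and $\EP(M>2\sigma^2t)\le2(ep)^{1-\gamma/2}e^{-t}$ for all $t\ge0$. In particular, $\EE M\le4\sigma^2$.
\end{lemma}

\subsection{Proof of Theorems \ref{th:main} and \ref{th:sparse}}

Put $\bD=\hat\bb-\bb$ and $\bias=\bX(\bb-\bb^*)$, so that $\by-\bX\hat\bb=\be-\bias-\bX\bD$. Applied to \eqref{fixed}, Lemma~\ref{lem:subgrad} gives
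\[
P_\Theta(\hat\bb)-P_\Theta(\bb)\le\langle\be-\bias,\bX\bD\rangle-\|\bX\bD\|_2^2+\frac{\LT}{2}\|\bD\|_2^2 .
\]
Add to this $\mathcal R_0$ or $\mathcal R_1$ at $\bb'=\hat\bb$. With the corresponding value of $B$, we get
\begin{equation}\label{basic}
\frac\delta2\|\bX\bD\|_2^2+\vartheta P_H(\bD)\le\langle\be-\bias,\bX\bD\rangle+B .
\end{equation}
Lemma~\ref{lem:noise} applies with $\gamma=\eta\vartheta A^2\ge2$. Insert \eqref{noise} into \eqref{basic}, and use $\eta\le\delta/2$ and $-\langle\bias,\bX\bD\rangle\le\frac\delta8\|\bX\bD\|_2^2+\frac2\delta\|\bias\|_2^2$. This leaves
\[
\frac\delta8\|\bX\bD\|_2^2\le\frac2\delta\|\bias\|_2^2+B+\frac{M}{2\eta}.
\]
Since $\|\bX\hat\bb-\bX\bb^*\|_2^2\le2\|\bX\bD\|_2^2+2\|\bias\|_2^2$ and $\EE M\le4\sigma^2$, \eqref{oracle} follows. \qed

\begin{remark}
If $\delta>1$, take $\eta=\min(\vartheta,\delta-1)$ instead, again with $\eta\vartheta A^2\ge2$. Then \eqref{noise} and \eqref{basic} give $\|\bX\bD\|_2^2+2\langle\bias,\bX\bD\rangle\le2B+M/\eta$, that is,
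\[
\|\bX\hat\bb-\bX\bb^*\|_2^2\le\|\bX\bb-\bX\bb^*\|_2^2+2B+M/\eta .
\]
This is the sharp inequality of She's Remark~2. Both here and in the proof above, the tail bound for $M$ also gives a statement with high probability.
\end{remark}

\begin{remark}\label{rem:global}
Suppose that $\hat\bb$ is a global minimizer of $\frac12\|\by-\bX\cdot\|_2^2+P_\Theta(\cdot)$. Comparing the values at $\hat\bb$ and $\bb$ and adding \eqref{subadd} gives \eqref{basic} with $\delta=\vartheta=1$ and $B=2P_\Theta(\bb)$. So for $A\ge2$, \eqref{oracle} holds with these values and no regularity condition. This is the risk bound in She's Theorem~4.
\end{remark}

\subsection{Proof of Theorem \ref{th:seq}}

Put $\bD_t=\bb^{(t)}-\bb^*$ and $\bD=\bD_{t+1}$. The argument of $\Theta$ in \eqref{tisp} equals $\bb^*+\bW\bD_t+\bX^T\be$, so Lemma~\ref{lem:subgrad} gives
\[
P_\Theta(\bb^{(t+1)})-P_\Theta(\bb^*)\le\langle\bW\bD_t+\bX^T\be-\bD,\bD\rangle+\frac{\LT}{2}\|\bD\|_2^2 .
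\]
Add \eqref{regS} at $\bb'=\bb^{(t+1)}$, and use the relations $\|\bD\|_2^2=\|\bD\|_{\bW}^2+\|\bX\bD\|_2^2$ and $2\langle\bW\bD_t,\bD\rangle\le\|\bD_t\|_{\bW}^2+\|\bD\|_{\bW}^2$. The result is
\[
\frac{1+\delta}{2}\|\bD\|_{\bW}^2+\frac\delta2\|\bX\bD\|_2^2+\vartheta P_H(\bD)
\le\frac12\|\bD_t\|_{\bW}^2+B+\langle\be,\bX\bD\rangle .
\]
By Lemma~\ref{lem:noise} with $\gamma=A^2\ge4$, we have $\EP(M>0)\le2(ep)^{-A^2/4}$. On the event $\{M=0\}$, \eqref{noise} and $\eta\le\delta$ give the first claim for every $t$. The second follows by summing a geometric series. \qed

\subsection{Proofs of the lemmas}\label{sec:lemmas}

\subsubsection{Proof of Lemma \ref{lem:subgrad}}

It suffices to treat one coordinate $u=\Theta(v;\lambda)$, and by symmetry we may take $v\ge0$. An increment of a nondecreasing function is at least the integral of its derivative. Hence $\psi(w)=\Theta^{-1}(w;\lambda)-(1-\LT)w$ is nondecreasing on $[0,\infty)$. As $\psi(0)\ge0$, the function
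\[
h(t)=P_\Theta(t)+\frac{\LT}{2}t^2=\int_0^{|t|}\psi(w)\rd w
\]
is convex on $\mathbb R$.

By the definition of $\Theta^{-1}$, we have $\Theta^{-1}(w;\lambda)\le v\le\Theta^{-1}(u;\lambda)$ for $0\le w<u$, and the right-hand inequality also holds when $u=0$. So $s=v-(1-\LT)u$ lies in $[\psi(u-),\psi(u)]$ if $u>0$, and in $[0,\psi(0)]$ if $u=0$. In both cases $s$ is a subgradient of $h$ at $u$. The inequality $h(u)-h(\beta)\le s(u-\beta)$ rearranges to the claim. \qed

\subsubsection{Proof of Lemma \ref{lem:noise}}

For $\cJ\subset\{1,\dots,p\}$, let $\Proj_{\cJ}$ be the orthogonal projection onto the span of $\{\bx_j:j\in\cJ\}$. Define
\[
M=\max_{\cJ}\big\{\|\Proj_{\cJ}\be\|_2^2-\eta\vartheta\lambda^2|\cJ|\big\}.
\]
The empty set shows that $M\ge0$.

\medskip\noindent\emph{The inequality \eqref{noise}.} Let $G(\bD)=\langle\be,\bX\bD\rangle-\frac\eta2\|\bX\bD\|_2^2-\vartheta P_H(\bD)$. As a function of a single coordinate $\Delta_j$ on $[0,\lambda]$ or on $[-\lambda,0]$, $G$ is a quadratic with leading coefficient $(\vartheta-\eta\|\bx_j\|_2^2)/2\ge0$. It is therefore largest at an endpoint. So the coordinates with $0<|\Delta_j|<\lambda$ can be moved, one at a time, to $0$ or $\pm\lambda$ without decreasing $G$. Call the resulting vector $\bD'$ and its support $\cJ$. Then $P_H(\bD')=\lambda^2|\cJ|/2$ and $\bX\bD'=\Proj_{\cJ}\bX\bD'$, so completing the square gives
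\[
G(\bD)\le G(\bD')\le\frac{\|\Proj_{\cJ}\be\|_2^2}{2\eta}-\frac{\vartheta\lambda^2|\cJ|}{2}\le\frac{M}{2\eta}.
\]

\medskip\noindent\emph{The tail of $M$.} For $\ba\ne\boldsymbol0$ we have $\langle\be,\ba\rangle/\sigma\le\langle\be,\ba\rangle^2/(\sigma^2\|\ba\|_2^2)+\|\ba\|_2^2/4$. Thus \eqref{subg} implies $\EE e^{\langle\be,\ba\rangle/\sigma}\le2e^{\|\ba\|_2^2/4}$ for all $\ba$. Let $\bg\sim N(\boldsymbol0,\bI_n)$ be independent of $\be$. Integrating first over $\bg$, and alternatively first over $\be$, we obtain
\[
\EE e^{\|\Proj_{\cJ}\be\|_2^2/(2\sigma^2)}
=\EE e^{\langle\be,\Proj_{\cJ}\bg\rangle/\sigma}
\le2\,\EE e^{\|\Proj_{\cJ}\bg\|_2^2/4}
\le2\cdot2^{|\cJ|/2},
\]
because $\|\Proj_{\cJ}\bg\|_2^2$ is chi-squared with at most $|\cJ|$ degrees of freedom. Put $q=\sqrt2\,(ep)^{-\gamma/2}$. For $t\ge0$, a union bound and Markov's inequality give
\[
\EP(M>2\sigma^2t)\le2e^{-t}\sum_{\cJ\ne\emptyset}q^{|\cJ|}=2e^{-t}\big\{(1+q)^p-1\big\}.
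\]
Finally, $pq=(\sqrt2/e)(ep)^{1-\gamma/2}\le1$, so
\[
(1+q)^p-1\le e^{pq}-1\le(e-1)pq\le(ep)^{1-\gamma/2}.
\]
This proves the tail bound, and integrating it over $t$ gives $\EE M\le4\sigma^2$. \qed

\end{document}
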